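\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\crit}{\sigma_{\mathrm{crit}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Critical hyperbolicity and Fourier multipliers]{Critical hyperbolicity of semigroups and Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47D06; Secondary: 42B15, 46B20}

\begin{abstract}
Latushkin and Shvidkoy proved that a strongly continuous semigroup on a Banach space is hyperbolic exactly when the resolvent of its generator is a Fourier multiplier on the imaginary axis. We localize this theorem in frequency. The local version allows spectrum on the axis and describes the critical spectrum of the semigroup. It implies that the critical and the non-analytic growth bounds coincide on every Banach space, which was an open problem. We also determine how much smoothness is lost when the multiplier condition is replaced by a norm bound for the resolvent. On every space $X$ isomorphic to $\ell_r(X)$, the Fourier type exponent of Weis and Wrobel is the exact threshold. The examples answer a question of Latushkin and Shvidkoy.
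\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\bT=(T_t)_{t\ge0}$ is a $C_0$-semigroup on a complex Banach space $X\ne\{0\}$, with generator $A$ and resolvent $R(\lambda)=(\lambda-A)^{-1}$. The semigroup is hyperbolic if $\sigma(T_1)$ misses the unit circle $\T$, that is, if the equation $u'=Au$ has an exponential dichotomy.

The main theorem of Y.~Latushkin and R.~Shvidkoy \cite[Theorem 2.7]{LS} shows that hyperbolicity is equivalent to each of the following conditions:
\begin{enumerate}
\item[(i)] $R(i\cdot)$ is a Fourier multiplier on $L_p(\R;X)$;
\item[(ii)] $R(\rho+i\cdot)$ is a multiplier of weak type $(1,1)$ for all small $|\rho|$;
\item[(iii)] for all small $|\rho|$, the inverse Fourier transform of $\langle x^*,R(\rho+i\cdot)x\rangle$ is bounded by $K_\rho\|x\|\|x^*\|$.
\end{enumerate}
The last condition comes from M.~Kaashoek and S.~Verduyn Lunel \cite{KVL}. All three require the whole imaginary axis to lie in the resolvent set. Yet a smooth symbol with compact support is always a multiplier, so their real content lies at high frequencies. Our first aim is to find what the multiplier property at high frequencies says about the semigroup.

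The closest earlier result is due to C.~Batty and S.~Srivastava \cite[Theorem 3.6]{BS}. It concerns the non-analytic growth bound $\zeta(\bT)$, which measures the growth of $\bT$ modulo holomorphic functions. Assuming that the resolvent is bounded for $\re\lambda\ge0$ and large $|\im\lambda|$, they proved that $R(i\cdot)$ is a multiplier at high frequencies if and only if $\zeta(\bT)<0$.

A different high-frequency theory was built by R.~Nagel and J.~Poland \cite{NP} and by M.~Blake \cite{Bl}. Its objects are the critical spectrum $\crit(T_t)$, which makes up for the failure of the spectral mapping theorem, and the critical growth bound $\delta(\bT)$, which measures the growth of $\bT$ modulo norm continuous functions. (For recent work on circles in these spectra see D.~Kmita and C.~Lizama \cite{KL}.) Obviously $\delta(\bT)\le\zeta(\bT)$. Equality is known for Hilbert spaces and for several classes of semigroups \cite[Section 5]{BBS}. The general case is recorded as an open problem by D.~Seifert \cite[Section 4.2]{Se}.

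Theorem \ref{main} joins the two theories. A closed set $\Lambda\subset\T$ misses $\crit(T_1)$ if and only if $R(is)$ is a multiplier on the frequencies where $|s|$ is large and $e^{is}$ is close to $\Lambda$. Nothing is assumed off the imaginary axis, and any weak type $(p,q)$ other than $(1,\infty)$ suffices. If the low frequencies are kept, the same statement describes $\sigma(T_1)$. For $\Lambda=\T$ it then gives the theorem of \cite{LS}, with (ii) and (iii) reduced to conditions on one line. As a consequence we obtain
\[
\zeta(\bT)=\delta(\bT)\quad\text{for every $C_0$-semigroup}
\]
(Corollary \ref{zeta}), and we answer a related question from \cite{Se} on the Katznelson--Tzafriri theorem.

Our second aim is to find the cost of replacing the multiplier property by a bound $\|R(\lambda)\|\le C(1+|\lambda|)^\gamma$. L.~Weis and V.~Wrobel \cite{WW} proved that, on a space of Fourier type $p$, such a bound on a half-plane controls the orbits of smoothness $\gamma+1/p-1/p'$. This exponent was known to be sharp for $\gamma=0$ on certain intersections of two Lebesgue spaces \cite[Section 4]{WW}, and for Hilbert spaces \cite{Wr}; see the discussion in \cite[Section 1.3]{DRV}. For $R$-bounded resolvents, J.~van Neerven \cite{vN} obtained an exponent in terms of type and cotype, which on $L_r$ halves the loss; see also J.~Rozendaal and M.~Veraar \cite{RV}.

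In Section \ref{ext} we give a converse to the Weis--Wrobel theorem. Their exponent is optimal for every $\gamma\ge0$ on \emph{every} space $X$ isomorphic to $\ell_r(X)$, and in particular on $L_r$. The same examples settle the question at the end of \cite[Section 3]{LS}: for smooth vectors, the multiplier property on the axis does not imply the multiplier property on a strip. The proof occupies Sections \ref{dft} and \ref{constr}.

\section{Characterization of critical hyperbolicity}\label{char}

We use the following notation.
\begin{itemize}
\item $\omega$ is a positive number larger than the growth bound $\omega_0(\bT)$.
\item $\hat f(s)=\int_\R f(t)e^{-ist}dt$, and $\check f$ is the inverse transform.
\item $\mathcal D(X)$ is the class of functions $f$ with $\hat f\in C_c^\infty(\R;X)$.
\item A smooth operator function $m$ is a \emph{multiplier} between two function spaces if $f\mapsto[m\hat f]^\vee$ is bounded in their (quasi-)norms on the class $\mathcal D$.
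\item $L_{q,\infty}$ is the weak $L_q$ space, and $L_{\infty,\infty}=L_\infty$.
\item $\eta_\varepsilon(t)=\varepsilon^{-1}\eta(t/\varepsilon)$, where $\eta\in\mathcal D(\mathbb C)$ has integral one.
\item $F_l(t)=t^{l-1}e^{-\omega t}T_t/(l-1)!$ for $t\ge0$ and $F_l(t)=0$ for $t<0$, so that $\hat F_l(s)=R(\omega+is)^l$.
\item $(C,1)\int_\R$ means $\lim_{N\to\infty}\int_{-N}^N(1-|s|/N)\cdots ds$.
\end{itemize}
Integrals of operator functions are taken in the strong sense.

Let $\mathcal C$ be the closed subspace of those $(x_n)\in\ell_\infty(X)$ for which $\sup_n\|T_tx_n-x_n\|\to0$ as $t\to0$. A bounded operator $S$ commuting with $\bT$ acts coordinatewise and induces an operator $\widetilde S$ on $\ell_\infty(X)/\mathcal C$, with $\|\widetilde S\|\le\|S\|$.

\begin{definition}
The critical spectrum \cite{NP} is $\crit(T_t)=\sigma(\widetilde T_t)$. We call $\bT$ critically hyperbolic if $\crit(T_1)\cap\T=\emptyset$.
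\end{definition}

The space $\mathcal C$ contains $R(\omega)\ell_\infty(X)$ and all null sequences. If $(x_n)\in\mathcal C$, then $\lambda R(\lambda)x_n\to x_n$ uniformly in $n$ as $\lambda\to+\infty$. This gives three facts.
\begin{enumerate}
\item[(a)] $R(\omega)\ell_\infty(X)$ is dense in $\mathcal C$.
\item[(b)] If $(x_n)\in\mathcal C$ and $R(\omega)x_n\to0$, then $x_n\to0$.
\item[(c)] $\widetilde S=0$ whenever $S$ maps $X$ into $D(A)$.
\end{enumerate}

\begin{definition}
A cutoff is a function
\[
\psi(s)=\theta(e^{is})(1-\phi(s)),\qquad\theta\in C^\infty(\T),\quad\phi\in C_c^\infty(\R).
\]
It is admissible if $is\in\rho(A)$ for all $s\in\supp\psi$. It covers a set $\Lambda\subset\T$ if $\theta$ has no zeros on $\Lambda$.
\end{definition}

For admissible $\psi$ the function $\psi R(i\cdot)$, extended by zero, is smooth. We impose no growth condition on it. Every cutoff is the Fourier transform of a measure
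\begin{equation}\label{mu}
\mu=\sum_{j\in\Z}c_j\delta_j-h(t)\,dt,\qquad\text{where }\ \theta(z)=\sum_{j\in\Z}c_jz^{-j}.
\end{equation}
Here $(c_j)$ decreases rapidly, $h$ is a Schwartz function, and $h=0$ if $\phi=0$.

Denote by $\Sigma$ the set of $z\in\T$ for which there are vectors $x_n$ with
\begin{equation}\label{sigma}
\|x_n\|=1,\qquad T_1x_n-zx_n\to0,\qquad R(\omega)x_n\to0.
\end{equation}

\begin{lemma}\label{exist}
We have $\Sigma\subset\crit(T_1)$. If a closed set $\Lambda\subset\T$ misses $\crit(T_1)$, then $is\in\rho(A)$ whenever $e^{is}\in\Lambda$ and $|s|$ is large enough.
\end{lemma}

\begin{proof}
By (b), a sequence satisfying \eqref{sigma} defines a nonzero eigenvector of $\widetilde T_1$. For the second statement, suppose that $is_n\in\sigma(A)$, $|s_n|\to\infty$ and $e^{is_n}\to z$. We show that $z\in\crit(T_1)$. After passing to a subsequence, one of two cases occurs.

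In the first case all $is_n$ are approximate eigenvalues. Choose unit vectors $x_n\in D(A)$ with $y_n=(is_n-A)x_n\to0$. Then $T_1x_n-e^{is_n}x_n\to0$ and $(\omega-is_n)R(\omega)x_n=x_n-R(\omega)y_n$. Hence $z\in\Sigma$.

In the second case $A^*x_n^*=is_nx_n^*$ for some unit vectors $x_n^*$. Then $T_1^*x_n^*=e^{is_n}x_n^*$ and $R(\omega)^*x_n^*\to0$. The limit of $\langle x_n^*,x_n\rangle$ along a free ultrafilter is a nonzero functional on $\ell_\infty(X)$. It vanishes on $\mathcal C$ by (a), and it annihilates the range of $z-\widetilde T_1$.
\end{proof}

An operator on the quotient need not come from an operator on $X$, so we cannot simply lift $(z-\widetilde T_1)^{-1}$. We use an a priori estimate instead.

\begin{lemma}\label{apriori}
Let $\psi$ be an admissible cutoff with $\supp\theta\cap\Sigma=\emptyset$. Then
\begin{equation}\label{ap}
\|u\|_\infty\le C\|u'-Au\|_\infty
\end{equation}
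for all $u\in\mathcal D(D(A))$ with $\supp\hat u\subset\supp\psi$.
\end{lemma}

\begin{proof}
Fix $z\in\T\setminus\Sigma$. We claim that, for some $n$, \eqref{ap} holds with $C=n$ whenever $\hat u$ is supported in
\[
E_n(z)=\{s:\ |s|\ge n,\ |e^{is}-z|\le1/n\}.
\]
Otherwise, after translation, we find $u_n$ with $\supp\hat u_n\subset E_n(z)$ and $\|u_n\|_\infty=\|u_n(0)\|=1$, such that $f_n=u_n'-Au_n\to0$ uniformly.

The derivatives $(R(\omega)u_n)'=AR(\omega)u_n+R(\omega)f_n$ are uniformly bounded, and $\hat u_n$ vanishes on $(-n,n)$. Bohr's inequality gives $\|R(\omega)u_n\|_\infty=O(1/n)$. Next, on the arc $|w-z|\le1/n$ the function $w-z$ agrees with a function whose norm in $W_2^1(\T)$ is $O(n^{-1/2})$. The sum of the moduli of its Fourier coefficients has the same bound. Therefore $\|u_n(\cdot+1)-zu_n\|_\infty\to0$. Finally,
\[
u_n(1)-T_1u_n(0)=\int_0^1T_{1-t}f_n(t)\,dt\to0.
\]
Thus $x_n=u_n(0)$ satisfies \eqref{sigma}. This contradiction proves the claim.

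Cover $\supp\theta$ by finitely many of the resulting arcs $|w-z_k|<1/n_k$. Take smooth $\theta_k$ supported in these arcs with $\sum\theta_k=1$ on $\supp\theta$, and take $\phi_1\in C_c^\infty$ equal to one for $|s|\le\max n_k$. For $u$ as in the statement and $f=u'-Au$, write
\[
\hat u=\phi_1\hat u+\sum_k\theta_k(e^{i\cdot})(1-\phi_1)\hat u.
\]
The $k$-th term of the sum is the transform of $\mu_k*u$ for a finite measure $\mu_k$. By the claim, $\|\mu_k*u\|_\infty\le n_k\|\mu_k\|\|f\|_\infty$. The first term equals $\phi_1\chi R(i\cdot)\hat f$, where $\chi\in C_c^\infty$ is one on $\supp\psi\cap\supp\phi_1$ and is supported in $\{s:is\in\rho(A)\}$. The symbol $\phi_1\chi R(i\cdot)$ is smooth with compact support, so it has an integrable kernel.
\end{proof}

The next lemma constructs a Green's function for the frequencies selected by $\psi$.

\begin{lemma}\label{green}
Let $\psi$ be as in Lemma \ref{apriori}. Then $\psi R(i\cdot)$ is the Fourier transform of a function $G:\R\to\mathcal L(X)$ which commutes with $\bT$ and satisfies
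\[
\|G(t)\|\le C_k(1+|t|)^{-k},\qquad k=0,1,\dots
\]
It is strongly right continuous, and its only discontinuities are jumps $c_jI$ at the integers $j$. For $z\in\T$,
\begin{equation}\label{param}
(I-z^{-1}T_1)\sum_{j\in\Z}z^{-j}G(j)=\theta(z)I-\int_0^1\sum_{j\in\Z}z^{-j}h(j-\tau)\,T_\tau\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\psi R(i\cdot)$. For $f\in\mathcal D(X)$ and fixed $j\ge0$, the functions $u_l=[\psi^{(j)}R(i\cdot)^l\hat f]^\vee$ satisfy $u_l'-Au_l=u_{l-1}$ for $l\ge1$, and $u_0$ is the convolution of $f$ with a finite measure. Lemma \ref{apriori} gives $\|u_l\|_\infty\le C_{j,l}\|f\|_\infty$. Since $\frac d{ds}R(is)=-iR(is)^2$, each derivative $m^{(j)}$ defines a bounded operator $M_j$ on $C_0(\R;X)$.

For $l\ge2$ the function $F_lx$ belongs to $C_0(\R;X)$, and it is the uniform limit of $\eta_\varepsilon*F_lx\in\mathcal D(X)$. Hence $M_j(F_lx)$ is continuous and bounded by $C\|x\|$, and its distributional Fourier transform is $m^{(j)}\hat F_lx$. Define $H(\cdot)x=M_0(F_2x)$. The $k$-th derivative of $m\hat F_2$ is a linear combination of products $m^{(j)}\hat F_l$ with $l\ge2$. It follows that $\|t^kH(t)\|\le C_k$ for every $k$.

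By the resolvent identity, $m=\psi(\hat F_1+\omega\hat F_2)+\omega^2m\hat F_2$. So
\[
G=\mu*(F_1+\omega F_2)+\omega^2H
\]
has transform $m$, and it has the stated decay and continuity. It commutes with $\bT$ by uniqueness of the Fourier transform. Now multiply the identity
\[
(I-e^{-is}T_1)R(is)=\int_0^1e^{-is\tau}T_\tau\,d\tau
\]
by $\psi(s)$ and invert the transform. Both sides are right continuous, so we may evaluate them at the integers:
\[
G(j)-T_1G(j-1)=c_jI-\int_0^1h(j-\tau)T_\tau\,d\tau.
\]
Multiplying by $z^{-j}$ and summing gives \eqref{param}.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
For a $C_0$-semigroup $\bT$ and a closed set $\Lambda\subset\T$, the following are equivalent:
\begin{enumerate}
\item[1)] $\Lambda\cap\crit(T_1)=\emptyset$;
\item[2)] for some admissible cutoff $\psi$ covering $\Lambda$, the function $\psi R(i\cdot)$ is a multiplier from $L_p(\R;X)$ to $L_q(\R;X)$ for all $1\le p\le q\le\infty$;
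\item[3)] for some admissible cutoff $\psi$ covering $\Lambda$ and some $p,q\in[1,\infty]$ with $(p,q)\ne(1,\infty)$, the function $\psi R(i\cdot)$ is a multiplier from $L_p(\R;X)$ to $L_{q,\infty}(\R;X)$;
\item[4)] for some admissible cutoff $\psi$ covering $\Lambda$ and some $v\in C_0(\R)$,
\[
\Big|\int_\R\psi(s)\langle x^*,R(is)x\rangle\Phi(s)\,ds\Big|\le\|x\|\,\|x^*\|\,\|v\check\Phi\|_{L_1}
\]
for all $x\in X$, $x^*\in X^*$ and $\Phi\in C_c^\infty(\R)$.
\end{enumerate}
In this case $\psi$ can be chosen so that $\theta=1$ on $\Lambda$ and Lemma \ref{green} applies, and then
\begin{equation}\label{res}
(I-z^{-1}\widetilde T_1)^{-1}=\sum_{j\in\Z}z^{-j}\widetilde{G(j)},\qquad z\in\Lambda.
\end{equation}
If $\Lambda=\T$, the formula
\[
Px=\frac12x+\frac1{2\pi}(C,1)\int_\R\psi(s)R(is)x\,ds
\]
defines a bounded operator on $X$, and $\widetilde P$ is the Riesz projection of $\widetilde T_1$ for the unit disc.

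If only cutoffs with $\phi=0$ are allowed, all of this holds with $\sigma(T_1)$ in place of $\crit(T_1)$ and with the tildes removed.
\end{theorem}

\begin{proof}
1)$\Rightarrow$2) and 4). Choose $\theta$ equal to one on $\Lambda$, with support disjoint from $\crit(T_1)$. Choose $\phi$ equal to one on a large interval. By Lemma \ref{exist}, $\psi$ is admissible and Lemma \ref{green} applies. The multiplier operator is convolution with $G$, so Young's inequality gives 2). The integral in 4) equals $2\pi\int\langle x^*,G(-t)x\rangle\check\Phi(t)\,dt$, so 4) holds with $v(t)=C(1+|t|)^{-1}$.

2)$\Rightarrow$3) is trivial.

3) or 4)$\Rightarrow$1). We first show that $\theta$ vanishes on $\Sigma$. The test functions are those familiar from evolution semigroups \cite{CL}. Suppose that \eqref{sigma} holds and $\theta(z)\ne0$. Take $\chi\in C_c^\infty(0,1)$ equal to one on $[\frac14,\frac34]$ and a large integer $L$. Put
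\[
u_n(t)=\chi(t/L)T_tx_n,\qquad f_n(t)=L^{-1}\chi'(t/L)T_tx_n.
\]
Then $(is-A)\hat u_n(s)=\hat f_n(s)$. So the multiplier $\psi R(i\cdot)$ sends $\eta_\varepsilon*f_n\in\mathcal D(X)$ to $\eta_\varepsilon*\mu*u_n$, which tends to $\mu*u_n$ uniformly as $\varepsilon\to0$. Under 3) we obtain
\begin{equation}\label{t3}
\|\mu*u_n\|_{L_{q,\infty}}\le C\|f_n\|_{L_p}.
\end{equation}
Under 4), we take $x=f_n(\tau)$ and $\Phi(s)=e^{is(t-\tau)}\hat\eta_\varepsilon(s)$, integrate in $\tau$, and let $\varepsilon\to0$. This gives
\begin{equation}\label{t4}
\|(\mu*u_n)(t)\|\le C\int_\R|v(\tau-t)|\,\|f_n(\tau)\|\,d\tau.
\end{equation}

Keep $L$ fixed and let $n\to\infty$. We have $T_jx_n-z^jx_n\to0$ for each integer $j\ge0$. Hence, for large $n$,
\[
K^{-1}\le\|T_tx_n\|\le K\quad(0\le t\le L),\qquad K=2\sup_{0\le t\le1}\|T_t\|.
\]
Also $h*u_n\to0$ uniformly, because
\[
\int g(\tau)T_\tau x_n\,d\tau=\int\big(g'(\tau)+\omega g(\tau)\big)T_\tau R(\omega)x_n\,d\tau,\qquad g\in C_c^1(0,\infty).
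\]
By \eqref{mu}, uniformly on $[0,L]$,
\[
(\mu*u_n)(t)=\Big(\sum_jc_jz^{-j}\chi\big((t-j)/L\big)\Big)T_tx_n+o(1).
\]
For large $L$ the scalar factor has modulus at least $|\theta(z)|/2$ on $[L/3,2L/3]$. Thus \eqref{t3}, and \eqref{t4} at $t=L/2$, give respectively
\[
L^{1/q}\le CL^{1/p-1}\qquad\text{and}\qquad1\le C\sup_{|t|\ge L/4}|v(t)|,
\]
with $C$ independent of $L$. Both inequalities fail for large $L$. So $\theta$ vanishes on $\Sigma$.

Now replace $\theta$ by a smooth function which equals one on $\Lambda$ and is supported in $\{\theta\ne0\}$. The new cutoff satisfies the assumptions of Lemma \ref{green}. The integral in \eqref{param} has a smooth scalar weight, so it maps $X$ into $D(A)$ and disappears in the quotient by (c). The factors on the left of \eqref{param} commute. We obtain \eqref{res}, and hence 1).

Let $\Lambda=\T$, so that $\theta=1$. Averaging \eqref{res} over $\T$ shows that $\widetilde{G(0)}$ is the Riesz projection. The jump of $G$ at zero is $I$, so Fej\'er's theorem gives $P=G(0)$.

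It remains to treat the case $\phi=0$. If $\Lambda\cap\sigma(T_1)=\emptyset$, choose $\theta$ equal to one on $\Lambda$ and supported in $\rho(T_1)$. Then $\theta(e^{is})$ is admissible because $e^{\sigma(A)}\subset\sigma(T_1)$, and $\supp\theta$ misses $\Sigma\subset\sigma(T_1)$. In the opposite direction $h=0$, so \eqref{param} inverts $I-z^{-1}T_1$ on $X$ itself. The rest of the proof is unchanged.
\end{proof}

For $S:(0,\infty)\to\mathcal L(X)$, let $\omega_0(S)$ be the infimum of those $a$ for which $e^{-at}\|S(t)\|$ is bounded. The critical growth bound $\delta(\bT)$ is the infimum of $\omega_0(\bT-S)$ over norm continuous $S$. The non-analytic growth bound $\zeta(\bT)$ is the same infimum over those $S$ which are holomorphic and exponentially bounded in some sector $|\arg t|<\varepsilon$; see \cite{BBS,Se}. Below, $r(\cdot)$ is the spectral radius.

\begin{corollary}\label{zeta}
For every $C_0$-semigroup on a Banach space,
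\[
\zeta(\bT)=\delta(\bT)=\log r(\widetilde T_1).
\]
For each $a>\delta(\bT)$ there is an entire operator function $S$ of exponential type such that $\|T_t-S(t)\|\le Ce^{at}$ for $t>0$.
\end{corollary}

\begin{proof}
If $S$ is norm continuous, then by (c)
\[
\|\widetilde T_t\|\le\limsup_{\varepsilon\to0}\Big\|T_t-\frac1\varepsilon\int_0^\varepsilon T_{t+\tau}\,d\tau\Big\|\le2\sup_{t\le\tau\le t+1}\|T_\tau-S(\tau)\|.
\]
So $\log r(\widetilde T_1)\le\delta(\bT)\le\zeta(\bT)$. It remains to construct the entire function for $a>\log r(\widetilde T_1)$. By rescaling we may take $a=0$.

For every $b\in[0,\omega]$ the semigroup $e^{-bt}T_t$ is critically hyperbolic. By Lemmas \ref{exist} and \ref{green}, $R(b+is)$ exists and is bounded for large $|s|$. The Neumann series and compactness of $[0,\omega]$ give $N$ such that $R(\lambda)$ exists and is bounded for $0\le\re\lambda\le\omega$, $|\im\lambda|\ge N$. Let $\phi=1$ on $[-N,N]$, and let $G$ correspond to $\psi=1-\phi$. With $\Gamma$ the polygonal path through $-iN$, $\omega-iN$, $\omega+iN$, $iN$, put
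\[
S(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}R(\lambda)\,d\lambda+\frac1{2\pi}\int_{|s|\ge N}\phi(s)e^{ist}R(is)\,ds.
\]
This function is entire and of exponential type.

Let $x\in D(A)$ and $t>0$. Then $T_tx$ is the principal value of $\frac1{2\pi i}\int e^{\lambda t}R(\lambda)x\,d\lambda$ over $\re\lambda=\omega$; see \cite[Section III.5]{EN}. In the two half-strips $\|R(\lambda)x\|=O(1/|\lambda|)$, so Cauchy's theorem gives
\[
T_tx-S(t)x=\lim_{l\to\infty}\frac1{2\pi}\int_{-l}^l\psi(s)e^{ist}R(is)x\,ds.
\]
By Fej\'er's theorem this limit is $G(t)x$. By density $T_t-S(t)=G(t)$, and $G$ is bounded.
\end{proof}

Seifert \cite{Se} proved that a bounded semigroup with $\sigma(A)\cap i\R=\{0\}$ and $\zeta(\bT)<0$ satisfies $\|T_tAR(1)\|\to0$. He asked whether the condition on $\zeta(\bT)$ is necessary. It is.

\begin{corollary}
If $\bT$ is bounded and $\|T_tAR(1)\|\to0$ as $t\to\infty$, then $\zeta(\bT)<0$.
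\end{corollary}

\begin{proof}
Since $AR(1)=R(1)-I$, fact (c) gives $\|\widetilde T_t\|\le\|T_tAR(1)\|$. Hence $r(\widetilde T_1)<1$.
\end{proof}

\begin{remark}
Applied to the semigroups $(e^{-at}T_{\tau t})_{t\ge0}$, Theorem \ref{main} describes all nonzero points of $\crit(T_\tau)$ and of $\sigma(T_\tau)$. For $\Lambda=\T$ and $\psi=1$, the kernel $G$ is the usual Green's function and we recover \cite[Theorem 2.7]{LS}; condition (iii) implies 4) with an exponentially decaying $v$ by \cite[Lemma 2.6]{LS}. In that case the strong $(L_p,L_q)$ criterion parallels known Perron-type theorems, see \cite{DT} and the references there. For $\phi=0$ and a one-point set $\Lambda$, a discrete counterpart is in \cite{LR}.
\end{remark}

\begin{remark}
One cannot admit $(p,q)=(1,\infty)$ in 3), or a constant $v$ in 4). The Greiner--Voigt--Wolff semigroup \cite[Section IV.2]{EN} has $\|T_t\|=1$ for all $t$, while $\sigma(A)\subset\{\re\lambda\le-1\}$. For it $R(i\cdot)$ acts as convolution with $\bT$ and maps $L_1$ to $L_\infty$. The semigroup is not hyperbolic, so $\Sigma\neq\emptyset$ by \eqref{param} with $\psi=1$. Thus it is not critically hyperbolic either.
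\end{remark}

\section{The exact loss in the case $\alpha>0$}\label{ext}

In this section only a norm bound
\begin{equation}\label{growth}
\lambda\in\rho(A),\qquad\|R(\lambda)\|\le C(1+|\lambda|)^\gamma
\end{equation}
is given, on a strip or a half-plane. We ask how smooth the vectors must be for the multiplier property to follow.

Let $X_\alpha$ be the domain of $(\omega-A)^\alpha$, with the norm $\|x\|_\alpha=\|(\omega-A)^\alpha x\|$. Let $\omega_\alpha(\bT)$ be the exponential growth bound of $\|T_t\|_{X_\alpha\to X}$. Let $s_\gamma(A)$ be the infimum of those $a$ for which \eqref{growth} holds on $\re\lambda>a$. We use the standard facts on fractional powers and real interpolation, including the moment inequality; see \cite{EN,Tr}.

The space $X$ has Fourier type $p\in[1,2]$ if the Fourier transform maps $L_p(\R;X)$ boundedly to $L_{p'}(\R;X)$. An equivalent condition is that $(x_k)\mapsto\sum x_ke^{ik\cdot}$ maps $\ell_p(\Z;X)$ boundedly to $L_{p'}(\T;X)$. The property passes to duals, to subspaces and to smaller $p$; see \cite[Section 2.4]{HNVW}. Put
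\[
\kappa(X)=\inf\{1/p-1/p':\ X\text{ has Fourier type }p\}\in[0,1].
\]
For example, $\kappa(\ell_r)=\kappa(L_r(0,1))=|2/r-1|$.

\begin{theorem}\label{loss}
Let $\gamma\ge0$ and $\alpha>0$.
\begin{enumerate}
\item[1)] Suppose that $\alpha>\gamma+\kappa(X)$ and that \eqref{growth} holds for $|\re\lambda|\le\rho_0$. Then $R(\rho+i\cdot)$ is a multiplier from $L_p(\R;X_\alpha)$ to $L_p(\R;X)$ for all $|\rho|<\rho_0$ and all $p\in[1,\infty]$.
\item[2)] Suppose that $\alpha<\gamma+\kappa(X)$ and that $X$ is isomorphic to $\ell_r(X)$ for some $1\le r<\infty$. Then there is a $C_0$-semigroup on $X$ such that \eqref{growth} holds for $\re\lambda\ge-1$ and
\[
\|T_t\|_{X_\alpha\to X}\le C(1+t)^{-2},\qquad\omega_\alpha(\bT)=0.
\]
For every $p\in[1,\infty]$, the function $R(\rho+i\cdot)$ is a multiplier from $L_p(\R;X_\alpha)$ to $L_p(\R;X)$ when $\rho=0$, but not when $-1\le\rho<0$.
\end{enumerate}
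\end{theorem}

Part 1) adapts the argument of \cite{WW} to a strip. The main assertion is part 2), which is proved in Section \ref{constr}.

\begin{proof}[Proof of part 1)]
We may assume that $\omega>\omega_0(\bT)+\rho_0$. Choose a Fourier type $q$ of $X$ such that $k=1/q-1/q'$ satisfies $0<k<\alpha-\gamma$. Choose an integer $l>\alpha+2$ so large that $\vartheta=(\gamma+k)/(l-1+k)$ satisfies $l\vartheta<\alpha$. For $x\in X_l$ and $|\rho|\le\rho_0$ put
\[
H(t)x=\frac1{2\pi i}\int_{\re\lambda=\rho}e^{\lambda t}R(\omega+\lambda)^lR(\lambda)x\,d\lambda.
\]
The integrand is at most $Ce^{\rho t}(1+|\lambda|)^{\gamma-l}\|x\|_l$. So the integral converges and does not depend on $\rho$.

Let $X^\odot\subset X^*$ be the subspace of strong continuity of the dual semigroup. It norms $X$ up to a constant. For $x^*\in X^\odot$, Fourier type bounds the $L_{q'}$-norms of $R(\omega+\rho+i\cdot)x$ and $R(\omega+\rho+i\cdot)^*x^*$ by $C\|x\|$ and $C\|x^*\|$. Move one resolvent onto $x^*$, use H\"older's inequality on $|\im\lambda|\le N$, and take $\rho=\pm\rho_0$. We get
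\[
\|H(t)x\|\le Ce^{-\rho_0|t|}\big(N^{\gamma+k}\|x\|+N^{\gamma+1-l}\|x\|_l\big),\qquad N\ge1.
\]
The best choice of $N$ gives the bound $Ce^{-\rho_0|t|}\|x\|^{1-\vartheta}\|x\|_l^\vartheta$. Thus $H(t)$ extends to $(X,X_l)_{\vartheta,1}\supset X_\alpha$, with norm at most $Ce^{-\rho_0|t|}$. By the resolvent identity, $R(\rho+i\cdot)$ is the Fourier transform of
\[
e^{-\rho t}\Big(\sum_{j=1}^l\omega^{j-1}F_j(t)+\omega^lH(t)\Big).
\]
For $|\rho|<\rho_0$ this kernel decays exponentially in $\mathcal L(X_\alpha,X)$.
\end{proof}

\begin{corollary}\label{ww}
Let $X$ be isomorphic to $\ell_r(X)$, where $1\le r<\infty$. Let $\alpha,\gamma\ge0$ and $\gamma+\kappa(X)>0$. Then $\omega_\alpha(\bT)\le s_\gamma(A)$ for all $C_0$-semigroups on $X$ if and only if $\alpha\ge\gamma+\kappa(X)$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{loss}, since $\omega_\alpha$ is nonincreasing in $\alpha$. Conversely, the Weis--Wrobel theorem \cite{WW} states that $\omega_{\gamma+1/p-1/p'}(\bT)\le s_\gamma(A)$ if $X$ has Fourier type $p$. Hence $\omega_\beta\le s_\gamma$ for all $\beta>\gamma+\kappa(X)$. The moment inequality gives $\omega_\alpha\le\frac\alpha\beta\omega_\beta+(1-\frac\alpha\beta)\omega_0$ for $0<\alpha<\beta$. Let $\beta$ decrease to $\alpha$.
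\end{proof}

\begin{remark}
The corollary applies to $\ell_r(E)$ and $L_r(0,1;E)$ for any Banach space $E\ne\{0\}$. Since $\kappa(\ell_2(E))=\kappa(E)$, the number $\kappa(E)$ is determined by the stability theory of semigroups on $\ell_2(E)$. On $L_r(0,1)$ with $r\ne2$ and $\gamma=0$ the threshold is $|2/r-1|$. For $R$-bounded resolvents and $1<r<\infty$, the smoothness $|1/r-1/2|$ is enough \cite{vN,RV}. So $R$-boundedness cannot be replaced by boundedness in that result.
\end{remark}

\begin{remark}
At the end of \cite[Section 3]{LS} it is asked whether the multiplier property from $L_p(\R;X_\alpha)$ to $L_p(\R;X)$ spreads from the imaginary axis to nearby lines. Part 2) with $\gamma=\alpha$ shows that it does not, for any $\alpha>0$ and on any $L_r(0,1)$ with $1\le r<\infty$, $r\ne2$. The examples even satisfy the growth assumption of \cite[Theorem 3.1]{LS}.
\end{remark}

\begin{remark}
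Two borderline cases are not decided here. Theorem \ref{loss} says nothing about strips when $\alpha=\gamma+\kappa(X)$. Corollary \ref{ww} omits $\alpha=\gamma=0$ on non-Hilbertian spaces with $\kappa(X)=0$.
\end{remark}

\section{Fourier type and the discrete Fourier transform}\label{dft}

To build the examples we need to detect $\kappa(X)$ by matrices with a product structure. Fix $r\in[1,\infty)$. For a scalar $N\times N$ matrix $S$, let $\|S\|_X$ be its norm on $\ell_r^N(X)$. Put $\F_N=N^{-1/2}(e^{2\pi ijk/N})_{j,k=0}^{N-1}$.

The first lemma uses averaging over random arithmetic progressions, a device taken from J.~Bourgain's work on Hausdorff--Young inequalities \cite{Bo}. We apply it twice, so as to lose nothing in the exponent.

\begin{lemma}\label{type}
Let $0<\beta<\frac12$. If $\|\F_N\|_X\le CN^\beta$ whenever $N$ is a power of two, then $\kappa(X)\le2\beta$.
\end{lemma}

\begin{proof}
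Put $\sigma=\frac12+\beta$. We identify $\T$ with $\R/2\pi\Z$, give it the normalized measure, and let $N$ run through powers of two. The values of $\sum_{0\le j<N}x_je^{ij\cdot}$ at the points $t+2\pi k/N$ form the vector $N^{1/2}\F_N(e^{ijt}x_j)_j$. Averaging in $t$, we obtain
\begin{equation}\label{interval}
\Big\|\sum_{0\le j<N}x_je^{ij\cdot}\Big\|_{L_1(\T;X)}\le CN^\sigma\max_j\|x_j\|.
\end{equation}

Call a finite set $S\subset\Z$ \emph{$N$-separated} if, for some $u\in\T$, the points $ku$, $k\in S$, are at mutual distances at least $2\pi/N$. Given any finite $S\ne\emptyset$, take $4|S|\le N<8|S|$ and choose $u$ at random. For fixed $k\in S$, the probability that $ku$ is closer than $2\pi/N$ to another of these points is at most $2|S|/N\le\frac12$. So some $N$-separated subset contains at least half of $S$. Repeating this, we split $S$ into $N_m$-separated sets $S_m$, $m\ge0$, with $N_m\le8\cdot2^{-m}|S|$. In particular,
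\begin{equation}\label{split}
\sum_mN_m^\sigma\le C|S|^\sigma.
\end{equation}

Let $(E,E')$ be either $(X,X^*)$ or $(X^*,X)$. Suppose that $S$ is $N$-separated by $u$. Let $f=\sum_{k\in S}x_ke^{ik\cdot}$ with $x_k$ in the unit ball of $E$, and let $h:\T\to E'$ be a simple function. Put
\[
g_t(\tau)=\sum_{0\le j<N}h(t+ju)e^{ij\tau}.
\]
By translation invariance,
\begin{align*}
\int\langle h,f\rangle\,dt&=\frac1N\int\sum_{0\le j<N}\langle h(t+ju),f(t+ju)\rangle\,dt\\
&=\frac1N\int\sum_{k\in S}e^{ikt}\langle g_t(ku),x_k\rangle\,dt.
\end{align*}
The open arcs $I_k$ of length $2\pi/N$ centered at the points $ku$ are disjoint, and $\|g_t(ku)\|\le C\int_{I_k}(N\|g_t\|+\|g_t'\|)$. Bernstein's inequality now gives
\begin{equation}\label{key}
\Big|\int\langle h,f\rangle\,dt\Big|\le C\int\|g_t\|_{L_1(\T;E')}\,dt.
\end{equation}

First take $E=X^*$ and $\|h\|\le1$. By \eqref{key}, \eqref{interval} and \eqref{split},
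\begin{equation}\label{dual}
\Big\|\sum_{k\in S}x_k^*e^{ik\cdot}\Big\|_{L_1(\T;X^*)}\le C|S|^\sigma\max_k\|x_k^*\|
\end{equation}
for every finite set $S$.

Next take $E=X$ and $\|h\|\le1_B$, where $B\subset\T$ is measurable. Then $g_t$ has at most $n(t)=\sum_{0\le j<N}1_B(t+ju)$ nonzero coefficients. By \eqref{dual} and Jensen's inequality, the right side of \eqref{key} is at most $C\int n(t)^\sigma dt\le C(N|B|)^\sigma$. Using \eqref{split} again, we get
\[
\int_B\Big\|\sum_{k\in S}x_ke^{ikt}\Big\|\,dt\le C(|S|\,|B|)^\sigma\max_k\|x_k\|
\]
for every finite $S$ and all $x_k\in X$.

Let $p=1/\sigma$ and fix unit vectors $x_k$. The last inequality shows that the sublinear map $(a_k)\mapsto\|\sum a_kx_ke^{ik\cdot}\|$ has restricted weak type $(p,p')$. It also has type $(1,\infty)$, and both constants are independent of $(x_k)$. By the Marcinkiewicz theorem \cite[Section V.3]{SW} it has type $(q,q')$ for $1<q<p$, uniformly in $(x_k)$. So $X$ has every Fourier type $q<p$, and $\kappa(X)\le2\sigma-1=2\beta$.
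\end{proof}

\begin{lemma}\label{tensor}
If $b\ge2$ is a power of two and $m\ge1$, then
\[
\|\F_b^{\otimes m}\|_X\ge e^{-2\pi m}\,b^{m\kappa(X)/2}.
\]
\end{lemma}

\begin{proof}
Up to permutations, $\F_{MN}$ is the product of $\F_M\otimes I$, a unimodular diagonal matrix and $I\otimes\F_N$ (the Cooley--Tukey factorization). So $\|\F_{MN}\|_X\le\|\F_M\|_X\|\F_N\|_X$. Also $\|\F_N\|_X\ge1$, as $\F_N^4=I$. If $\|\F_N\|_X<N^{\kappa(X)/2}$ held for one power of two, the hypothesis of Lemma \ref{type} would therefore hold with some $\beta<\kappa(X)/2$. This is impossible, so
\[
\|\F_{b^m}\|_X\ge b^{m\kappa(X)/2}.
\]
Write $j=\sum j_ab^a$ and $k=\sum k_ab^a$ in base $b$. Let $v_a(k)\in[0,1)$ be the fractional part of $k/b^{m-1-a}$. Then
\[
e^{2\pi ijk/b^m}=\prod_{a=0}^{m-1}e^{2\pi ij_ak_{m-1-a}/b}\ \prod_{a=0}^{m-1}e^{2\pi i(j_a/b)v_a(k)}.
\]
The first product is the matrix $b^{m/2}\F_b^{\otimes m}$ with permuted columns. Multiplying the entries of a matrix by $u(j)v(k)$, where $|u|,|v|\le1$, does not increase $\|\cdot\|_X$. By the exponential series, each factor of the second product increases the norm by a factor of at most $e^{2\pi}$. Hence $\|\F_{b^m}\|_X\le e^{2\pi m}\|\F_b^{\otimes m}\|_X$.
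\end{proof}

\section{Construction of the examples}\label{constr}

As in the examples of J.~Zabczyk \cite{Za} and Wrobel \cite{Wr}, the generator is a direct sum of blocks of Jordan type. Here the off-diagonal entries are Fourier multipliers. They are small on each single frequency, which keeps the resolvent small. Their product contains a tensor power of $\F_b$, which makes the semigroup large.

\begin{proof}[Proof of Theorem \ref{loss}, part 2)]
Write $\kappa=\kappa(X)$. For a power of two $b$, put $\nu=5+\log b$ and $w=(2b)^\gamma/(2\nu)$. Since $\alpha<\gamma+\kappa$, we can fix $b$ so large that
\begin{equation}\label{b}
e^{-8\pi}w\,b^\kappa(2b)^{-\alpha}\ge2.
\end{equation}
Let $n$ be a large integer and $Q=(2b)^n$. Constants below may depend on $b$, but not on $n$.

\emph{Step 1: the operators.} Let $\T_N\subset\R/2\pi\Z$ be the cyclic subgroup of order $N$, where $N>10Q$ is a multiple of $Q$ to be chosen. Put $Y=L_r(\T_N\times\Z_b^n;X)$, with normalized counting measure. Let $P_k$ be the contractive Fourier projection onto the functions $e^{ik\tau}g(y)$. With $\varepsilon=2\pi/N$, define
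\[
\partial f(\tau,y)=\varepsilon^{-1}\big(f(\tau+\varepsilon,y)-f(\tau,y)\big).
\]
Then $\|e^{t\partial}\|\le1$ for $t\ge0$. Also $\partial P_k=\lambda_kP_k$, where $\re\lambda_k\le0$ and $\lambda_k\to ik$ as $N\to\infty$.

Let $K_m(\tau)=\sum_{|k|<m}(1-|k|/m)e^{ik\tau}$ be the Fej\'er kernel. Let $\Psi$ be convolution in $\tau$ with $e^{3iQ\tau}(2K_{2Q}-K_Q)(\tau)$. Then $\|\Psi\|\le3$ and
\[
\Psi=\sum_{Q<k<5Q}d_kP_k,\qquad0\le d_k\le1,\qquad d_k=1\ \text{ for }2Q\le k\le4Q.
\]
By Bernstein's inequality, the derivative of the kernel of $\Psi$ has norm at most $15Q$ in $L_1(\T)$. So we can fix $N$ so large that
\begin{equation}\label{N}
\max_{Q<k<5Q}|\lambda_k-ik|\le1,\quad\sum_{Q<k<5Q}|e^{2\pi n\lambda_k}-1|\le\tfrac12,\quad\|\partial\Psi\|\le16Q.
\end{equation}

For $1\le j\le n$ define
\[
U_jf(\tau,y)=\frac1b\sum_{\xi=0}^{2b-1}\sum_{y'}e^{2\pi i\xi(y_j-y_j')/b}f\Big(\tau+\frac{2\pi\xi(2b)^{j-1}}Q,\,y'\Big),
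\]
where $y'$ runs over the $b$ points that agree with $y$ outside the $j$-th coordinate. These operators commute with translations in $\tau$, and
\begin{equation}\label{U}
\|U_j\|\le2b,\qquad\|U_jP_k\|\le\nu.
\end{equation}
The first bound is clear. On the range of $P_k$, the operator $U_j$ is convolution in $y_j$ with the sequence $b^{-1}\sum_{\xi<2b}e^{i\xi(\vartheta+2\pi l/b)}$, $l\in\Z_b$, for some real $\vartheta$. The geometric sum is at most $\min(2b,\pi/d)$, where $d$ is the distance from $\vartheta+2\pi l/b$ to $2\pi\Z$. So the $\ell_1$-norm of the sequence is at most $4+\sum_{l=1}^b1/l\le\nu$.

\emph{Step 2: the product $U=U_n\cdots U_1$ is large.} We claim that there is $f\in Y$, with frequencies in $(2Q,4Q)$, such that
\begin{equation}\label{f}
\|f\|\le1,\qquad\|Uf\|\ge\tfrac1{10}e^{-4\pi n}b^{n\kappa}.
\end{equation}
The operator $U$ involves only translations by elements of $\T_Q$. So it also acts on functions on $\T_Q\times\Z_b^n$, compatibly with restriction. In its matrix on that set, keep the rows $(\tau,y)$ and the columns $(\tau',y')$ with
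\[
\tau=\frac{2\pi}Q\sum_{j=1}^nl_j(2b)^{j-1},\qquad\tau'=\frac{2\pi}Q\sum_{j=1}^n(b+l_j')(2b)^{j-1},
\]
where $0\le l_j,l_j'<b$. By uniqueness of expansions in base $2b$, only $\xi_j=b+l_j'-l_j$ contributes. The entry is therefore
\[
b^{-n}\prod_{j=1}^ne^{2\pi i(l_j'-l_j)(y_j-y_j')/b}.
\]
After removing unimodular row and column factors, this becomes $b^{-n}\prod_je^{2\pi i(l_jy_j'+y_jl_j')/b}$, which is the matrix $\F_b^{\otimes2n}$. By Lemma \ref{tensor} there is $g\in L_r(\T_Q\times\Z_b^n;X)$ with $\|g\|=1$ and $\|Ug\|\ge\frac12e^{-4\pi n}b^{n\kappa}$. Put
\[
f(\tau,y)=e^{3iQ\tau}\,\frac1Q\sum_{\sigma\in\T_Q}K_Q(\tau-\sigma)g(\sigma,y).
\]
This function has the required frequencies, and it equals $g$ for $\tau\in\T_Q$. The mean of $K_Q$ over each coset of $\T_Q$ is one, so $\|f\|\le1$ by Jensen's inequality.

The mean of $K_{2Q}$ over each such coset is at most two. Hence the modulus of the kernel of $\Psi$ has mean at most five over each coset. By Schur's test, $\Psi$ followed by restriction to $\T_Q$ has norm at most five. Since $Uf=\Psi Uf$ restricts to $Ug$, we get $\|Ug\|\le5\|Uf\|$. This proves \eqref{f}.

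\emph{Step 3: the blocks and their resolvents.} Let $\partial$, $\Psi$ and $P_k$ act coordinatewise on $Z_n=\ell_r^{n+1}(Y)$. For $0\le a\le w$ define
\begin{gather*}
B(f_0,\dots,f_n)=(0,U_1f_0,\dots,U_nf_{n-1}),\\
A_{n,a}=\partial-2+a\Psi B.
\end{gather*}
All these operators commute, and $B^{n+1}=0$. Put $\omega=6bw$. Then $\|e^{tA_{n,a}}\|\le e^{(\omega-2)t}$, so the constants in the moment inequalities for $\omega-A_{n,a}$ do not depend on $n$ or $a$. For $\re\lambda\ge-1$,
\[
(\lambda-A_{n,a})^{-1}=(\lambda+2-\partial)^{-1}+\sum_{j=1}^n\ \sum_{Q<k<5Q}\frac{(ad_k)^jB^jP_k}{(\lambda+2-\lambda_k)^{j+1}}.
\]
The first term has norm at most one. By \eqref{U}, the numerators have norm at most $(w\nu)^j\le2^{-j}Q^\gamma$. By \eqref{N},
\[
|\lambda+2-\lambda_k|\ge\max\{1,\ |\im\lambda-k|-1\}.
\]
So the double sum has norm at most $CQ^\gamma$, which is enough when $|\lambda|\ge Q/4$. If $|\lambda|<Q/4$, then $|\lambda+2-\lambda_k|\ge Q/2$. The double sum then has norm at most $8\sum_{j\ge1}(2w\nu/Q)^j$, which is at most $8$ for large $n$. Thus \eqref{growth} holds for $\re\lambda\ge-1$, uniformly in $a$ and in large $n$.

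\emph{Step 4: the choice of $a$.} Put
\begin{gather*}
S_{n,a}(t)=e^{-2t}e^{t\partial}\big(e^{ta\Psi B}-I\big)(\omega-A_{n,a})^{-\alpha},\\
\Theta_n(a)=\max_{t\ge0}\,(1+t)^2\|S_{n,a}(t)\|.
\end{gather*}
Since $B$ is nilpotent, the maximum is attained and is continuous in $a$. Clearly $\Theta_n(0)=0$.

Let $x=(f,0,\dots,0)$, with $f$ from \eqref{f}. Vectors with frequencies in $(2Q,4Q)$ form an invariant subspace on which $\Psi=I$. By \eqref{N}, $\|(\omega-A_{n,w})^lx\|\le(CQ)^l$ for all integers $l\ge0$. The moment inequality gives $\|(\omega-A_{n,w})^\alpha x\|\le CQ^\alpha$. At $t=2\pi n$, the last coordinate of $e^{-2t}e^{t\partial}(e^{tw\Psi B}-I)x$ is
\[
e^{-4\pi n}\,\frac{(2\pi nw)^n}{n!}\,e^{2\pi n\partial}Uf.
\]
By \eqref{N} its norm is at least $\frac12e^{-4\pi n}w^n\|Uf\|$. Together with \eqref{f} and \eqref{b}, this yields $\Theta_n(w)\ge c\,2^n$ with $c>0$. So for all large $n$ there is $a_n\in(0,w)$ with $\Theta_n(a_n)=1$. Write $A_n=A_{n,a_n}$ and $S_n=S_{n,a_n}$, and let the maximum be attained at $t_n$.

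We claim that $t_n\to\infty$. The operator $\Psi(\omega+2-\partial)^{-1}$ is a convolution. Its kernel has fewer than $4Q$ nonzero Fourier coefficients, each of modulus at most $1/Q$. So the $L_2$-norm of the kernel, and hence the norm of the operator, is at most $2Q^{-1/2}$. Since
\[
(\omega-A_n)^{-1}=(\omega+2-\partial)^{-1}\big(I+a_n\Psi B(\omega-A_n)^{-1}\big),
\]
we get $\|\Psi(\omega-A_n)^{-1}\|\to0$. It follows that $\|\Psi(\omega-A_n)^{-\alpha}\|\to0$; for $\alpha<1$ use the moment inequality. On the other hand,
\[
1=(1+t_n)^2\|S_n(t_n)\|\le(1+t_n)^2e^{\omega t_n}\|\Psi(\omega-A_n)^{-\alpha}\|.
\]
This proves the claim.

\emph{Step 5: the direct sum.} The $\ell_r$-sum of the spaces $Z_n$, over all large $n$, is isometric to $\ell_r(X)$. So we may identify it with $X$. The operators $T_t=\bigoplus_ne^{tA_n}$ form a $C_0$-semigroup. By Step 3, its generator satisfies \eqref{growth} for $\re\lambda\ge-1$. The operator $(\omega-A)^{-\alpha}$ acts blockwise, so
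\[
\|T_t\|_{X_\alpha\to X}=\sup_n\|S_n(t)\|+O(e^{-2t}).
\]
The supremum is at most $(1+t)^{-2}$, with equality at the points $t_n\to\infty$. This gives the stated decay, and also $\omega_\alpha(\bT)=0$.

For $\rho\ge-1$, the symbol $R(\rho+i\cdot)$ acts on each block as convolution with $e^{-\rho t}T_t1_{[0,\infty)}(t)$. For $\rho=0$ this kernel has an integrable bound in $\mathcal L(X_\alpha,X)$, so we have a multiplier for all $p$.

Suppose that we also had a multiplier for some $\rho\in[-1,0)$ and some $p$. Take $x$ in a single block and $\chi\in C_c^\infty(0,1)$ with integral one. The convolution sends $\chi(t)e^{-\rho t}T_tx$ to a function equal to $e^{-\rho t}T_tx$ for $t\ge1$. After regularizing by $\eta_\varepsilon$ and passing to the limit, we obtain
\[
\|e^{-\rho t}T_tx\|_{L_p((1,\infty);X)}\le C\|x\|_\alpha.
\]
Since $\|T_tx\|\le C\|T_\tau x\|$ for $t-1\le\tau\le t$, it follows that $\|T_tx\|\le Ce^{\rho t}\|x\|_\alpha$ for $t\ge2$, uniformly over the blocks. Then $\omega_\alpha(\bT)\le\rho<0$, a contradiction.
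\end{proof}

\end{document}
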